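\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\der}{\mathrm{d}}

\begin{document}

\title[Mirror maps and SYZ maps via Blaschke products]{Mirror maps and SYZ maps for toric Calabi-Yau surfaces via Blaschke products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Lau-Leung-Wu that the SYZ map of a toric Calabi-Yau surface coincides with its mirror map. A small deformation of the complex structure makes the surface affine, and the disks of Maslov index two are then listed by factoring one polynomial. No closed Gromov-Witten invariant or mirror theorem is used.
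\end{abstract}

\maketitle

\section{Introduction}

The mirror map matches the K\"ahler moduli of a Calabi-Yau manifold with the complex moduli of its mirror, by requiring that symplectic areas on one side equal periods on the other. For a toric Calabi-Yau manifold $X$ there is a second map between these moduli. Following the proposal of Strominger-Yau-Zaslow \cite{SYZ}, Chan-Lau-Leung \cite{CLL} attached to each toric K\"ahler form on $X$ a member $\check X$ of the Hori-Vafa family \cite{HV}, with coefficients that count holomorphic disks in $X$. This is the SYZ map. Lau-Leung-Wu \cite{LLW} proved the following.

\begin{theorem}[short form of Theorem \ref{main}]\label{intro}
The SYZ map and the mirror map agree for all toric Calabi-Yau surfaces.
\end{theorem}

The difficulty lies in counting the disks. The surface contains a chain of $(-2)$-curves, and their multiple covers make the moduli spaces obstructed. The proof in \cite{LLW} compactifies $X$ and compares Kuranishi structures, after Chan \cite{Chan}, to pass to closed invariants. It then applies the blow-up formula of Hu and Gathmann, quotes a computation of Bryan-Leung \cite{BL}, and resums the answer. Chan-Lau \cite{CL} extended that method to semi-Fano toric surfaces. The later proofs in all dimensions rest on toric mirror theorems \cite{CCLT,CLLT}, and semi-Fano toric surfaces have also been treated by scattering diagrams \cite{BCHL}.

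Our strategy is to remove the $(-2)$-curves. The surface $X$ resolves the singularity $xy=w^m$, and an arbitrarily small deformation turns it into the affine surface
$$xy=(w-t)(w-2t)\cdots(w-mt).$$
There a disk of Maslov index two is parametrized by $w$, and it is determined up to rotation by which of the $m$ linear factors divide $x$. These $2^m$ choices are the $2^m$ terms of the mirror polynomial $\prod_{k=1}^m(1+q_1\cdots q_{k-1}z)$. From Floer theory we need only the cobordism invariance of the count (Proposition \ref{invariance}) and the count for the standard disk in $\C\times\C^\times$.

Both halves of this strategy have precedents. Deforming away a single $(-2)$-curve is how Auroux \cite{Auroux} and Fukaya-Oh-Ohta-Ono \cite{FOOO12} found the potential of the Hirzebruch surface $\mathbb F_2$; see also \cite{NNU}. These are the closest earlier arguments, and they correspond to $m=2$. Our family is the classical simultaneous resolution \cite{Brieskorn}, and the use of the openness of tameness follows Fukaya \cite{Fukaya}. Disks in the smoothing were counted by Lekili-Maydanskiy \cite{LM} and by Lau \cite{Lau}, whose proof also uses Blaschke factors; see also \cite{AAK,CU,Yuan}. The comparisons of smoothing and resolution in \cite{Lau,Sun} take the invariants of the resolution as known. What we add is a direct derivation of those invariants from the smoothing, for every $m$ and every disk class.

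Section \ref{toric} fixes notation and states the general facts that we use. Section \ref{mirror} recalls the definition of the SYZ mirror. The proof occupies Section \ref{mainsec}.

\section{Toric Calabi-Yau surfaces}\label{toric}

\subsection{Coordinates}
The primitive generators of the smooth convex fan of a toric Calabi-Yau surface $X$ are consecutive lattice points on a line of height one. We may therefore take them to be $(j,1)$ for $j=0,\dots,m$. We assume $m\ge1$, since the remaining surfaces $\C\times\C^\times$ and $(\C^\times)^2$ have no K\"ahler parameters. Let $D_0,\dots,D_m$ be the toric divisors. The compact ones $D_1,\dots,D_{m-1}$ give a basis of $H_2(X,\Z)$. Fix any toric K\"ahler form $\omega$ and put
$$q_j=\exp\Big(-\int_{D_j}\omega\Big)\in(0,1),\qquad j=1,\dots,m-1.$$

Let $w$ be the character $(0,1)$, and let $x_l$ be the character $(1,-l)$ for $l=0,\dots,m$. Then $x_{l-1}=wx_l$, and along $D_j$ the functions $w$ and $x_l$ have orders $1$ and $j-l$. The toric charts of $X$ are $m$ copies of $\C^2$, with coordinates $(x_{k-1},1/x_k)$ for $k=1,\dots,m$. Each $x_l$ is a holomorphic map $X\to\PP^1$. The functions $x:=x_0$ and $y:=1/x_m$ are holomorphic and satisfy $xy=w^m$. Given a Lagrangian toric fiber $\T$, we rescale the characters so that
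$$\T=\{|w|=|x|=1\}.$$

\subsection{Disk classes}
The group $\pi_2(X,\T)=H_2(X,\T)$ is freely generated by the basic classes $\beta_0,\dots,\beta_m$, which satisfy $\beta_p\cdot D_j=\delta_{pj}$ and have Maslov index two \cite{CO}. For $\beta\in\pi_2(X,\T)$ let $e(\beta)$ be the algebraic number of zeros of $w$ on $\beta$, and let $d_l(\beta)$ be that of $x_l$, for $l=0,\dots,m-1$. In other words, these are the images of $\beta$ in $H_2(\PP^1,\PP^1-\{0\})=\Z$ under $w$ and $x_l$. The map $x_l$ is an isomorphism on $D_l$ for $1\le l\le m-1$, and is constant on the other toric divisors. Together with the orders above, this gives
\begin{equation}\label{degrees}
e(\beta_p)=1,\quad d_l(\beta_p)=\max(p-l,0),\qquad e(D_j)=0,\quad d_l(D_j)=\delta_{lj}
\end{equation}
for $0\le p\le m$ and $1\le j\le m-1$. Hence the Maslov index is $\mu=2e$. Moreover
$$(e,d_0,\dots,d_{m-1}):\pi_2(X,\T)\to\Z^{m+1}$$
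is an isomorphism, because its matrix in the basis $\{\beta_p\}$ is unitriangular.

\subsection{Symplectic invariants}
As usual, $\T$ carries the standard spin structure, given by a translation-invariant framing. We write $\Delta\subset\C$ for the closed unit disk.

\begin{definition}[\cite{FOOO}]
For $\mu(\beta)=2$, let $\mathcal M_1(\beta)$ be the moduli space of stable holomorphic disks in class $\beta$ with one boundary marked point. The open Gromov-Witten invariant $n_\beta$ is the degree of the evaluation map $\mathcal M_1(\beta)\to\T$ on the virtual fundamental cycle.
\end{definition}

We use the following general property of this definition.

\begin{prop}[\cite{FOOO,Fukaya}]\label{invariance}
Let $J_t$, $t\in[0,\epsilon]$, be a smooth path of $\omega$-tame almost complex structures on an open set $V\subset X$ containing $\T$. Suppose that, for all $t$, the non-constant stable $J_t$-disks in $(V,\T)$ lie in one compact subset of $V$ and have Maslov index at least two. Then for each $\beta\in\pi_2(X,\T)$ with $\mu(\beta)=2$, the virtual count $n_\beta(J_t)$ of these disks is independent of $t$. If the moduli space for $J_t$ consists of Fredholm regular maps from $\Delta$, then $n_\beta(J_t)$ is the ordinary degree of the evaluation map.
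\end{prop}

This is the usual cobordism which shows that such counts are well defined. A stable disk of index two cannot break into two non-constant stable disks, so the compact parametrized moduli space has boundary only at the ends of the interval. For tame, as opposed to compatible, structures see \cite[Section 2]{Fukaya}.

We also use the simplest example of such a count \cite{Cho,CO}. The disks $\Delta\times\{\lambda\}$, $|\lambda|=1$, in $(\C\times\C^\times,S^1\times S^1)$ are regular, and their evaluation map has degree $+1$ for the standard spin structure. We call them the \emph{standard disks}.

\section{The SYZ mirror}\label{mirror}

We recall from \cite{CLL,LLW} the objects that enter the theorem.

\subsection{The mirror surface}
The SYZ map sends $(X,\omega)$ to
$$\check X=\{(z,u,v)\in\C^\times\times\C^2:\ uv=g(z)\},$$
where
\begin{equation}\label{g}
g(z)=1+\sum_{p=1}^m\Big(\prod_{j=1}^{p-1}q_j^{p-j}\Big)(1+\delta_p)z^p.
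\end{equation}
Here $\delta_m=0$, and for $p<m$ we have $\delta_p=\sum_\alpha n_{\beta_p+\alpha}\exp(-\int_\alpha\omega)$, summed over the non-zero effective classes $\alpha\in H_2(X,\Z)$. The construction provides two semi-flat charts $\iota_\pm:(\C^\times)^2\to\check X$,
$$\iota_+(z_1,z_2)=(z_1,\,z_2g(z_1),\,z_2^{-1}),\qquad \iota_-(z_1,z_2)=(z_1,\,z_2,\,z_2^{-1}g(z_1)).$$
Each carries the semi-flat volume form, which we normalize as
$$\frac1{2\pi\ii}\,\der\log z_1\wedge\der\log z_2.$$

\subsection{T-duals of the toric divisors}\label{duals}
The charts come from dualizing the Gross fibration of $X$. The divisor $D_j$ is fibered in circles over a segment of the base. The function $\log|z_1|$ is a moment map coordinate on the base. It vanishes at the image of $D_0\cap D_1$, and it increases by $\int_{D_j}\omega$ along the segment under $D_j$. Put
$$r_k=(q_1\cdots q_{k-1})^{-1},\qquad\text{so that}\qquad 1=r_1<r_2<\dots<r_m.$$
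The T-dual of $D_j$ is the dual circle fibration $\{\arg z_1=\pi\}$ over the same segment. In the chart $\iota_-$ it is the cylinder
$$\check D_j=\{-r_{j+1}\le z_1\le-r_j,\ \ |z_2|=\rho(z_1)\},$$
which we orient by $(z_1,\arg z_2)$. The positive continuous function $\rho$ will play no role.

\section{The SYZ map is the mirror map}\label{mainsec}

The mirror map is characterized by the equality of periods and symplectic areas, so the precise form of Theorem \ref{intro} is as follows. Let $F\in H_2(\check X,\Z)$ be the class of a dual torus fiber $\iota_-(S^1\times S^1)$.

\begin{theorem}\label{main}
The semi-flat volume forms extend to a holomorphic volume form $\check\Omega$ on $\check X$. Each cylinder $\check D_j$ closes up canonically to a class $\check\Theta_j\in H_2(\check X,\Z)$, and $[D_j]\mapsto\check\Theta_j$ induces an isomorphism
$$H_2(X,\Z)\cong H_2(\check X,\Z)/\Z F.$$
For $j=1,\dots,m-1$ one has
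\begin{equation}\label{period}
\int_{\check\Theta_j}\check\Omega=-\int_{D_j}\omega.
\end{equation}
\end{theorem}

\begin{remark}
In \cite{LLW} the factor $1/2\pi\ii$ is implicit, and the isomorphism is written without dividing by $F$. The quotient is needed, since $H_2(\check X,\Z)$ has rank $m$: we show that $F,\check\Theta_1,\dots,\check\Theta_{m-1}$ is a basis. The classes $\check\Theta_j$ are those of \cite{LLW}, and \eqref{period} holds exactly, not just modulo the period of $F$.
\end{remark}

We compute $g$ in Section \ref{openGW} and deduce the theorem in Section \ref{proof}.

\subsection{Open Gromov-Witten invariants}\label{openGW}
For $I\subset\{1,\dots,m\}$ let $\beta(I)$ be the class with
$$e=1,\qquad d_l=\#\{k\in I:k>l\}\quad(l=0,\dots,m-1).$$
Different subsets give different classes.

\begin{theorem}\label{count}
Let $\beta\in\pi_2(X,\T)$ have Maslov index two. Then $n_\beta=1$ if $\beta=\beta(I)$ for some $I$, and $n_\beta=0$ otherwise.
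\end{theorem}

\begin{corollary}\label{product}
$g(z)=\prod_{k=1}^m(1+q_1\cdots q_{k-1}z)$. In particular $g$ has the simple roots $-r_1,\dots,-r_m$.
\end{corollary}

\begin{proof}
If $|I|=p$, then \eqref{degrees} gives
$$\beta(I)=\beta_p+\sum_{l=1}^{m-1}s_l[D_l],\qquad s_l=\#\{k\in I:k>l\}-\max(p-l,0)\ge0,$$
and $\beta(I)=\beta_p$ exactly when $I=\{1,\dots,p\}$. So by Theorem \ref{count}, the sum \eqref{g} has one term for each $I$. By \eqref{degrees} again, the term belonging to a class $\beta$ is $z^{d_0(\beta)}\prod_{l\ge1}q_l^{d_l(\beta)}$. For $\beta(I)$ this is $\prod_{k\in I}(q_1\cdots q_{k-1}z)$. Now sum over $I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{count}]
\emph{Step 1: the deformation.}
For real $t$ with $|t|<1/m$ put $b_k=w-kt$, and define
$$X_t=\big\{(w,x_0,\dots,x_m)\in\C\times(\PP^1)^{m+1}:\ x_{k-1}=b_kx_k\ \text{for all }k,\ \ x_0\ne\infty,\ \ x_m\ne0\big\}.$$
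The equations are read in homogeneous coordinates, with denominators cleared. The open sets $\{x_{k-1}\ne\infty,\ x_k\ne0\}$ cover $X_t$, as one sees by taking the least $k\ge1$ with $x_k\ne0$. On the $k$-th set put $(\xi,\eta)=(x_{k-1},1/x_k)$. The equations become
$$w=\xi\eta+kt,\qquad x_l=b_{l+1}\cdots b_{k-1}\,\xi\quad(l<k),\qquad 1/x_l=b_{k+1}\cdots b_l\,\eta\quad(l\ge k).$$
So this set is a copy of $\C^2$, the $X_t$ form a smooth family $\mathcal X$ of complex surfaces, and $X_0=X$.

As before put $x=x_0$ and $y=1/x_m$. The map $(t,w,x,y)$ from $\mathcal X$ to $(-\frac1m,\frac1m)\times\C^3$ is proper, because the other coordinates lie in $\PP^1$. For $t\ne0$ it identifies $X_t$ with the affine surface
\begin{equation}\label{affine}
xy=b_1\cdots b_m.
\end{equation}
Indeed the inverse is $x_l=[x:b_1\cdots b_l]=[b_{l+1}\cdots b_m:y]$. At each point one of these two expressions is defined, since no two of the $b_k$ vanish together.

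Where $b_1\cdots b_m\ne0$, the functions $w$ and $x\in\C^\times$ are coordinates on $X_t$. This region contains $\{|w|=1\}$, so the tori $\T_t=\{|w|=|x|=1\}\subset X_t$ form a smooth family with $\T_0=\T$.

\smallskip
\emph{Step 2: the disks.}
Let $f$ be a stable holomorphic disk in $(X_t,\T_t)$. By the maximum principle it lies in the compact set
$$C_t=\{|w|\le1,\ |x|\le1,\ |y|\le2^m\}.$$
On each disk component $w$ is a finite Blaschke product, and on each sphere it is constant. Let $e(f)\ge0$ be the sum of the degrees. If $e(f)=0$, then $f$ lies in a fiber of $w$ over the unit circle. The function $x$ identifies this fiber with $\C^\times$, and the maximum principle for $x$ and $1/x$ shows that $f$ is constant.

Now let $t\ne0$ and $e(f)=1$, and let $f$ have one boundary marked point. As $X_t$ is affine, it has no non-constant spheres. So $f$ has just one non-constant component, and by stability its domain is $\Delta$. After reparametrization, $w=\zeta$ is the coordinate of $\Delta$. Then $x$ is a finite Blaschke product, and by \eqref{affine} it divides $P(\zeta):=\prod_{k=1}^m(\zeta-kt)$. Hence, for a unique subset $I$ and a unique $\lambda\in S^1$,
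\begin{equation}\label{disks}
(w,x,y)=\Big(\zeta,\ \lambda B_I(\zeta),\ \frac{P(\zeta)}{\lambda B_I(\zeta)}\Big),\qquad B_I(\zeta)=\prod_{k\in I}\frac{\zeta-kt}{1-kt\zeta}.
\end{equation}
Conversely, every $(I,\lambda)$ gives such a disk. On it $x_l=\lambda B_I/(b_1\cdots b_l)$, so
\begin{equation}\label{zeros}
x_l\ \text{ has exactly }\ \#\{k\in I:k>l\}\ \text{ zeros in }\Delta.
\end{equation}

Fix $I$, and regard \eqref{disks} as a holomorphic map of $(\zeta,\lambda)\in\Delta'\times\C^\times$ to $X_t$, where $\Delta'$ is an open disk slightly larger than $\Delta$. This map is injective, because $B_I$ and $P/B_I$ have no common zero. It is therefore an open embedding. It takes $S^1\times S^1$ onto $\T_t$, and it takes the standard disks to the disks \eqref{disks}. On the torus it is $(\zeta,\lambda)\mapsto(\zeta,\lambda B_I(\zeta))$. Letting $t\to0$ gives an isotopy from this to the group automorphism $(\zeta,\lambda)\mapsto(\zeta,\lambda\zeta^{|I|})$, so it preserves the orientation and the standard spin structure. Thus the disks belonging to $I$ are regular and count $+1$.

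\smallskip
\emph{Step 3: back to $X$.}
Lift $\partial/\partial t$ to a vector field on $\mathcal X$ tangent to $\bigcup_t\T_t$, and choose a relatively compact open set $V\subset X$ containing $C_0$. For small $\epsilon>0$ the flow gives open embeddings
$$\phi_t:V\to X_t,\qquad\phi_t(\T)=\T_t\qquad(0\le t\le\epsilon),$$
where $\phi_0$ is the inclusion. Let $J_t$ be the pull-back of the complex structure of $X_t$. Tameness is an open condition, so after shrinking $\epsilon$ every $J_t$ is tamed by $\omega$. By the properness in Step 1, we may also assume that $C_t\subset\phi_t(V)$ and that $\bigcup_t\phi_t^{-1}(C_t)$ is compact. Then $\phi_t$ identifies the stable $J_t$-disks in $(V,\T)$ with all the stable disks in $(X_t,\T_t)$.

The maps $w\circ\phi_t$ and $x_l\circ\phi_t$ are homotopies of maps of pairs $(V,\T)\to(\PP^1,\PP^1-\{0\})$. So the numbers $e$ and $d_l$ of a $J_t$-disk can be found by counting zeros in $X_t$. By Step 2, every non-constant stable $J_t$-disk has $\mu=2e\ge2$, and Proposition \ref{invariance} gives $n_\beta=n_\beta(J_\epsilon)$. The $J_\epsilon$-disks of index two are the disks \eqref{disks}. Those belonging to $I$ count $+1$, and by \eqref{zeros} their class is $\beta(I)$.
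\end{proof}

\begin{remark}
In the proof of Corollary \ref{product} put $s_0=s_m=0$. Then $s_l-s_{l-1}=\mathbf 1_{l\le p}-\mathbf 1_{l\in I}$. So the sequences that occur are exactly those that rise by $0$ or $1$ at each step up to $p$, and fall by $0$ or $1$ at each later step. These are the admissible sequences with center $p$ of \cite{LLW}, and Theorem \ref{count} recovers the formula for $n_\beta$ given there.
\end{remark}

\subsection{Proof of Theorem \ref{main}}\label{proof}
With Corollary \ref{product} in hand we argue much as in \cite{LLW}, except that we cap off the cylinders instead of passing to a limit.

\subsubsection{The volume form}
The roots of $g$ are simple, so $\check X$ is smooth and is covered by the sets $\{u\ne0\}$, $\{v\ne0\}$ and $\{g'(z)\ne0\}$. On these sets $(z,u)$, $(z,v)$ and $(u,v)$ are respectively local coordinates. Since $v\,\der u+u\,\der v=g'(z)\,\der z$, the formulas
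$$2\pi\ii\,\check\Omega=\frac{\der z\wedge\der u}{zu}=-\frac{\der z\wedge\der v}{zv}=\frac{\der v\wedge\der u}{zg'(z)}$$
agree on overlaps and define a nowhere vanishing holomorphic form. The first two show that $\iota_-^*\check\Omega$ and $\iota_+^*\check\Omega$ are the semi-flat forms.

\subsubsection{The cycles}
By Corollary \ref{product}, the boundary circles of $\iota_-(\check D_j)$ lie in the complex lines $\{z=-r_k,\ v=0\}\subset\check X$ for $k=j,j+1$. Cap each circle with the disk that it bounds in its line, and let $\check\Theta_j$ be the class of the resulting sphere. Varying $\rho$ moves the sphere by a homotopy, so we may take $\rho=1$. The caps are then $E_j$ and $E_{j+1}$ with opposite signs, where
$$E_k=\{z=-r_k,\ v=0,\ |u|\le1\}.$$
(Scaling $|u|^2-|v|^2$ to zero, with $z$ and the arguments of $u,v$ fixed, deforms this sphere to the sphere $\{-r_{j+1}\le z\le-r_j,\ |u|=|v|\}$ used in \cite{LLW}.)

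Let $A=\{u\ne0\}\cong(\C^\times)^2$ be the image of $\iota_-$. Its complement consists of the $m$ disjoint lines $\{z=-r_k,\ u=0\}$, and $E_k$ is a normal disk to the $k$-th line. By the Thom isomorphism, the exact sequence of the pair $(\check X,A)$ reads
$$0\to\Z F\to H_2(\check X,\Z)\to\bigoplus_{k=1}^m\Z E_k\xrightarrow{\ \partial\ }H_1(A,\Z).$$
Every $\partial E_k$ is the class of the $z_2$-circle. So $\ker\partial$ has the basis $E_j-E_{j+1}$, $j=1,\dots,m-1$, and up to sign these are the images of the $\check\Theta_j$. Hence $F,\check\Theta_1,\dots,\check\Theta_{m-1}$ is a basis of $H_2(\check X,\Z)$, which gives the stated isomorphism.

\subsubsection{The periods}
The caps lie in complex curves, so $\check\Omega$ vanishes on them. Integrating over the $z_2$-circles of the cylinder leaves
$$\int_{\check\Theta_j}\check\Omega=\int_{-r_{j+1}}^{-r_j}\frac{\der z}{z}=\log\frac{r_j}{r_{j+1}}=\log q_j=-\int_{D_j}\omega.$$
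This proves Theorem \ref{main}.\qed

\end{document}
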